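\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sd}{{\mathcal S}({\mathbb R}^d)}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Spectrum of composition operators on ${\mathcal S}({\mathbb R}^d)$:\\ degree growth, Lyapunov exponents and small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\varphi$ be a proper polynomial map of $\R^d$. We prove that the operator $f\mapsto f\circ\varphi$ on the Schwartz space has spectral radius $0$, $1$ or $\infty$, and we characterize the three cases. In every dimension we determine the whole spectrum when the operator is injective, and also when $\varphi$ grows faster than linearly, as a generic nonlinear polynomial map does. The spectrum of an injective operator contains the punctured closed unit disc unless $\varphi$ is a polynomial automorphism whose iterates have bounded degree. For such automorphisms it is the punctured plane, the unit circle, a finite group or an explicit set of Liouville type. In both classes the operator is mean ergodic exactly when its spectrum misses a point of the unit circle.
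\end{abstract}

\section{Introduction}

A smooth map $\varphi:\R^d\to\R^d$ is called a symbol if $C_\varphi f=f\circ\varphi$ defines a continuous operator on the Schwartz space $\Sd$. Galbis and Jord\'a \cite{GJ} characterized the symbols, and a polynomial map is a symbol precisely when it is proper. To find the spectrum of $C_\varphi$ is to decide for which $\lambda$ the equation $f\circ\varphi-\lambda f=g$ is always uniquely solvable in $\Sd$. Fern\'andez, Galbis and Jord\'a \cite{FGJ1,FGJ2} began to relate this question to the dynamics of $\varphi$ when $d=1$, after Bonet and Doma\'nski \cite{BD} had considered it for real analytic functions. They settled the polynomials of degree at most two and the cubics with positive leading coefficient, and they found the following six spectra.

\begin{example}\label{ex:known}
\begin{itemize}
\item[(a)] The symbols $x+1$ and $2x$ give the unit circle $\T$ and $\C\setminus\{0\}$.
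\item[(b)] The symbols $x^2+1$, $x^2+\frac14$, $x+x^3$ and $x^2$ give $\{0\}$, the closed unit disc $\overline\D$, $\overline\D\setminus\{0\}$ and $\C$.
\end{itemize}
\end{example}

The main lower bounds for the spectrum in \cite{FGJ2} rely on the order of the real line: they start at an extreme fixed point and follow an interval that moves monotonically to infinity. In several variables, continuity and power boundedness were characterized by Asensio, Jord\'a and Kalmes \cite{AJK}, but we know of no earlier description of the spectrum. The present paper deals with polynomial symbols in an arbitrary dimension.
\par\medskip
For every polynomial symbol we prove that a single resolvent point with $|\lambda|>1$ forces the iterates to grow subexponentially, in the sense of (\ref{eq:sub}) below, and then all such points are in the resolvent set (Theorem \ref{th:exterior}). The spectral radius is always $0$, $1$ or $\infty$ (Theorem \ref{th:radius}).
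\par\medskip
The operator $C_\varphi$ is injective if and only if $\varphi$ is surjective. This class contains all polynomial automorphisms and all proper polynomial maps of nonzero Brouwer degree, and Theorem \ref{th:surjective} gives the spectrum for each of its members. It rests on a rigidity phenomenon: {\it if one $\lambda$ with $0<|\lambda|\le1$ is missing from the spectrum, then $\varphi$ is a polynomial automorphism and its iterates have bounded degree.} The spectrum is then read off from a finite matrix. Besides finite groups and the sets of Example \ref{ex:known}, exactly one new family appears. It consists of dense $G_\delta$ subsets of $\T$ of Hausdorff dimension zero, defined by a Liouville condition. Small divisors were previously met in the spectra of rotations on the space of holomorphic functions on the disc \cite{B,ABCC}. We also obtain that every H\'enon map has spectrum $\C\setminus\{0\}$, and that every polynomial symbol whose Brouwer degree has modulus at least two has spectrum $\C$.
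\par\medskip
Theorem \ref{th:superlinear} gives the spectrum of every polynomial symbol with $|\varphi(x)|/|x|\to\infty$, in terms of the largest Lyapunov exponent on the set of bounded orbits. This covers an open dense set of maps of each degree greater than one. For $d=1$ it covers all nonlinear polynomials, including the cubics left open in \cite{FGJ2}. The last section shows that in both classes the spectrum decides mean ergodicity, which extends \cite[Theorem 3.11]{FGJ1} and \cite[Corollary 2.9]{FGJ2}. For symbols in neither class our description inside $\overline\D$ is partial (Remark \ref{rem:open}).
\par\medskip
On Banach spaces of differentiable functions, spectra are tied to the growth of derivatives by localization arguments that go back to Mather \cite{M}; see Kitover \cite{K} for diffeomorphisms of bounded domains. On $\Sd$ the resolvent may lose an uncontrolled number of derivatives, so a test function cannot be localized finely enough to avoid the returns of an orbit. We construct instead local eigenfunctions whose size does not depend on those returns (Lemma \ref{lem:local}), and we count their sign changes along segments.
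\par\medskip
The spectrum $\sigma(T)$ of an operator on a Fr\'echet space consists of those $\lambda\in\C$ for which $T-\lambda I$ is not bijective, and the spectral radius is the supremum of their moduli. The operator is power bounded if all its orbits are bounded, and mean ergodic if $\frac1n\sum_{j=1}^nT^jf$ converges for every $f$.
\par\medskip
We write $\varphi_n$ for the iterates of $\varphi$, and $x_n,y_n,z_n$ for the images of $x,y,z$ under $\varphi_n$. We put $\br x=2+|x|$, so that constants can be absorbed in powers of $\br x$, and
$$
\|f\|_k=\max_{|\alpha|\le k}\ \sup_{x}\ \br x^k|\partial^\alpha f(x)|.
$$
Balls $B(y,\delta)$ are open. We fix a smooth function $0\le b\le1$ with compact support in $B(0,1)$ and $b(0)=1$. For $0<\delta\le1$ the function $b_{y,\delta}(x)=b((x-y)/\delta)$ satisfies
\begin{equation}\label{eq:bump}
\|b_{y,\delta}\|_k\le C_k\left(\br y/\delta\right)^k.
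\end{equation}
We need two known facts. The second is a consequence of the Tarski--Seidenberg theorem.

\begin{theorem}\label{th:symbols}\cite[Theorem 2.3, Remark 2.4]{GJ}
A smooth map $\varphi$ is a symbol if and only if $\br x$ and each $|\partial^\alpha\varphi(x)|$ are bounded by powers of $\br{\varphi(x)}$.
\end{theorem}

\begin{lemma}\label{lem:TS}\cite[Appendix A.2]{H}
If a real polynomial $P$ is positive outside a compact set, there are $c>0$ and $a\in{\mathbb Q}$ such that $\min_{|x|=r}P(x)=cr^a(1+o(1))$ as $r\to\infty$.
\end{lemma}

\section{Polynomial symbols}

Throughout the paper $\varphi$ is a proper polynomial map of $\R^d$, and
$$
\Lambda=\bigcap_{n\ge0}\varphi_n(\R^d).
$$
The sets $\varphi_n(\R^d)$ are closed and decreasing. Hence, if $\Lambda=\emptyset$, they eventually miss any given compact set.

\begin{proposition}\label{prop:elementary}
\begin{itemize}
\item[(a)] Every $y=y_0\in\Lambda$ has a backward orbit, that is, a sequence $(y_{-j})_{j\ge1}$ with $\varphi(y_{-j})=y_{-j+1}$.
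\item[(b)] $C_\varphi$ is injective if and only if $\varphi$ is surjective.
\item[(c)] $0\notin\sigma(C_\varphi)$ if and only if $\det D\varphi$ has no zeros. In that case $\varphi$ is a diffeomorphism.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The compact sets $\varphi^{-1}(y)\cap\varphi_n(\R^d)$ are nonempty and decreasing. So $y$ has a preimage in $\Lambda$, and we can repeat the argument.

(b) This holds because $\varphi(\R^d)$ is closed.

(c) If $D\varphi(x)v=0$ with $v\ne0$, then $\partial_vg(x)=0$ for all $g$ in the range of $C_\varphi$. If $\det D\varphi$ has no zeros, the proper map $\varphi$ is a covering of $\R^d$, hence a diffeomorphism. Each derivative of its inverse $\psi$ has the form $(P/(\det D\varphi)^j)\circ\psi$ with $P$ a polynomial. By Lemma \ref{lem:TS}, applied to $(\det D\varphi)^2$, it is bounded by a power of $\br{\psi(y)}$, and so is $\br y=\br{\varphi(\psi(y))}$. Thus $\psi$ is a symbol and $C_\psi=C_\varphi^{-1}$.
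\end{proof}

We call $\varphi$ {\it subexponential} if for every $\eps>0$ there is $q$ such that
\begin{equation}\label{eq:sub}
\br x+\|D\varphi_n(x)\|\le e^{\eps n}\br{\varphi_n(x)}^q\qquad(x\in\R^d,\ n\ge0).
\end{equation}
It is convenient to name the two halves of this condition, together with a condition of uniform escape. Each inequality is required for all $x$ and $n$.
\begin{itemize}
\item[$(W)$] For every $\eps>0$ there is $q$ with $\br x\le e^{\eps n}\br{x_n}^q$.
\item[$(D_a)$] There is $q$ with $\|D\varphi_n(x)\|\le e^{an}\br{x_n}^q$.
\item[$(E)$] There is $q$ with $e^n\le\br{x_n}^q$.
\end{itemize}
So $\varphi$ is subexponential if and only if $(W)$ holds and $(D_a)$ holds for all $a>0$. Higher derivatives need no separate hypothesis.

\begin{lemma}\label{lem:higher}
Assume $(W)$ and $(D_a)$, where $a>0$. For every $r\ge1$ and $\eps>0$ there is $q$ such that $\|D^r\varphi_n(x)\|\le e^{(ra+\eps)n}\br{x_n}^q$ for all $x$ and $n$.
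\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being $(D_a)$. For $r\ge2$, Fa\`a di Bruno's formula gives $D^r\varphi_{j+1}(x)=D\varphi(x_j)D^r\varphi_j(x)+Q_j$, where $Q_j$ is a sum of a fixed number of terms
$$
D^s\varphi(x_j)\left[D^{r_1}\varphi_j(x),\dots,D^{r_s}\varphi_j(x)\right],\qquad 1\le r_i<r,\quad r_1+\dots+r_s=r.
$$
Since $D^r\varphi_0=0$,
$$
D^r\varphi_n(x)=\sum_{j=0}^{n-1}D\varphi_{n-1-j}(x_{j+1})\,Q_j.
$$
The induction hypothesis, with $\eps/r$, gives $\|Q_j\|\le e^{(ra+\eps)j}\br{x_j}^{q_1}$. Condition $(W)$, with $\eps/q_1$, gives $\br{x_j}^{q_1}\le e^{\eps(n-j)}\br{x_n}^{q_2}$. Applying $(D_a)$ to the first factor we get $\|D^r\varphi_n(x)\|\le ne^{(ra+\eps)n}\br{x_n}^{q_3}$. This suffices, because $\eps$ is arbitrary.
\end{proof}

The next proof is the argument of \cite[Lemma 2.4]{FGJ2} in several variables.

\begin{proposition}\label{prop:neumann}
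If $\varphi$ is subexponential, then $\sigma(C_\varphi)\subset\overline\D$. If $(E)$ also holds, then $\sigma(C_\varphi)=\{0\}$ and $C_\varphi$ is power bounded.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:higher} and $(W)$, for all $k$ and $\eps>0$ there is $q$ such that
$$
\br x^k|\partial^\alpha(f\circ\varphi_n)(x)|\le e^{\eps n}\br{x_n}^q\max_{|\beta|\le k}|\partial^\beta f(x_n)|\qquad(|\alpha|\le k).
$$
Hence $\|C_\varphi^nf\|_k\le e^{\eps n}\|f\|_N$ for some $N$, and $\sum_n\lambda^{-n-1}C_\varphi^n$ converges to an inverse of $\lambda I-C_\varphi$ when $|\lambda|>1$. Under $(E)$ we can replace $e^{\eps n}$ by $e^{-an}$, for any $a$, by increasing $q$. Then $C_\varphi^nf\to0$ and the series converges for all $\lambda\ne0$. Finally, $(E)$ prevents $\varphi$ from being surjective, so $0\in\sigma(C_\varphi)$.
\end{proof}

The converse takes two lemmas. In the first one nothing is assumed about the orbits of the points $\xi_i$.

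\begin{lemma}\label{lem:local}
Let $|\lambda|>1$ and $\lambda\notin\sigma(C_\varphi)$. For every $k$ there is $N$ with the following property. Let $0<\delta\le1$, $l\le k$, and let $\xi_0,\dots,\xi_l$ be points with $\br{\xi_i}\le R$ such that the balls $B(\xi_i,\delta)$ are disjoint. Then there is $f\in\Sd$ such that
\begin{itemize}
\item[(i)] $f(\varphi(x))=\lambda f(x)$ for all $x$ outside these balls,
\item[(ii)] $|f(\xi_i)-(-1)^i|\le\frac12$ for $0\le i\le l$,
\item[(iii)] $\|f\|_k\le(R/\delta)^N$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $T=\lambda^{-1}C_\varphi$, $u=\sum_ib_{\xi_i,\delta}$ and $h=\sum_i(-1)^ib_{\xi_i,\delta}$. We use a smooth version of the familiar device of stopping an orbit when it first enters a set:
$$
F_0=0,\qquad F_{j+1}=h+(1-u)TF_j.
$$
Then $F_{j+1}(\xi_i)=(-1)^i$ and $\|F_{j+1}-F_j\|_0\le|\lambda|^{-j}$. Fix $L$, depending only on $\lambda$, with $|\lambda|^{-L}/(|\lambda|-1)\le\frac12$, and define
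$$
g=F_{L+1}-TF_L=h-uTF_L,\qquad f=(I-T)^{-1}g.
$$
The function $g$ vanishes outside the balls, which gives (i). Moreover
$$
(I-T)(f-F_{L+1})=T(F_{L+1}-F_L).
$$
As $T$ has norm at most $|\lambda|^{-1}$ for $\|\cdot\|_0$, we get $\|f-F_{L+1}\|_0\le\frac12$, which gives (ii). Finally, $f$ is obtained from $u$ and $h$ by a fixed number of sums, products and applications of $T$ and $(I-T)^{-1}$. These operations are continuous on $\Sd$, so $\|f\|_k\le C(1+\|u\|_{k'}+\|h\|_{k'})^{L+1}$, where $C$ and $k'$ depend only on $\varphi,\lambda,k$. Now (iii) follows from (\ref{eq:bump}) and $R/\delta\ge2$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $|\lambda|>1$ and $\lambda\notin\sigma(C_\varphi)$. Then $(W)$ holds. Moreover, for every $\eps>0$ there are $0<\theta\le1$ and $C\ge1$ such that, for all $x,z$ and $n$,
\begin{equation}\label{eq:holder}
\min\{1,|z_n-x_n|\}\le C\br{x_n}\left(e^{\eps n}|z-x|\right)^\theta.
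\end{equation}
\end{lemma}
\begin{proof}
Given $\eps$, choose $k\ge1$ with $|\lambda|^{1/k}<e^\eps$, and let $N\ge k$ be as in Lemma \ref{lem:local}. Fix $x$ and $n$, and put $R=2\br{x_n}$.
\par\medskip
(a) Let $m$ minimize $|x_j|+j/(n+1)$ over $0\le j\le n$, and put $\delta=1/(n+1)$. Then $\br{x_m}\le R$, and $|x_j|\ge|x_m|+\delta$ for $j<m$. Apply Lemma \ref{lem:local} to the single point $x_m$. By (i), $f(x_m)=\lambda^mf(x)$, so
$$
\tfrac12\le|\lambda|^n\br x^{-k}\left((n+1)R\right)^N.
$$
Taking $k$-th roots we obtain $(W)$.
\par\medskip
(b) Let $\eta$ be the left side of (\ref{eq:holder}), which we may assume positive. Let $S$ be the segment joining $x$ and $z$, put $w(\xi)=|\xi-x_n|$, and consider the compact intervals $J_j=w(\varphi_j(S))$. Then $J_n\supset[0,\eta]$. The endpoints of $J_0,\dots,J_{n-1}$ cut $(0,\eta)$ into at most $2n+1$ open intervals, and one of them, $J$, has length at least $\eta/(2n+1)$. Each $J_j$ with $j\le n$ either contains $J$ or is disjoint from it. Let $m\le n$ be the first index with $J\subset J_m$.

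Put $\delta=\eta/(2(k+1)(2n+1))$ and choose $c_0<\dots<c_k$ so that the intervals $(c_i-\delta,c_i+\delta)$ are disjoint and contained in $J$. There are points $p_0,\dots,p_k$, lying in this order along $S$, with $w(\varphi_m(p_i))=c_i$. Indeed, choose $p_0$ and $p_k$ first, and then find each $p_i$ between $p_{i-1}$ and $p_k$ by the intermediate value theorem.

Let $\xi_i=\varphi_m(p_i)$, so that $\br{\xi_i}\le R$. Since $w$ is $1$-Lipschitz, the balls $B(\xi_i,\delta)$ are disjoint and contained in $w^{-1}(J)$. In particular they miss $\varphi_j(S)$ for all $j<m$. The function $f$ of Lemma \ref{lem:local} therefore satisfies $f(\xi_i)=\lambda^mf(p_i)$.

Identify $S$ isometrically with a real interval and let $F={\rm Re}(\lambda^mf)$ on $S$. Then $(-1)^iF(p_i)\ge\frac12$. Thus all the terms of the divided difference
$$
\sum_{i=0}^k\frac{F(p_i)}{\prod_{j\ne i}(p_i-p_j)}
$$
have the same sign, and each has modulus at least $\frac12|z-x|^{-k}$. The sum equals $F^{(k)}(p)/k!$ for some $p\in S$. Hence
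$$
\tfrac12|z-x|^{-k}\le d^k|\lambda|^n(R/\delta)^N.
$$
With $\theta=k/N$ this gives $\eta\le C'(n+1)\br{x_n}(|\lambda|^{n/k}|z-x|)^\theta$, and (\ref{eq:holder}) follows from the choice of $k$.
\end{proof}

\begin{theorem}\label{th:exterior}
For a polynomial symbol $\varphi$ the following are equivalent:
\begin{itemize}
\item[(1)] Some $\lambda$ with $|\lambda|>1$ is not in $\sigma(C_\varphi)$.
\item[(2)] $\varphi$ is subexponential.
\item[(3)] $\sigma(C_\varphi)\subset\overline\D$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:neumann} and Lemma \ref{lem:holder}, it remains to deduce from $(W)$ and (\ref{eq:holder}) that $(D_a)$ holds for every $a>0$.
\par\medskip
(a) {\it $(D_a)$ holds for some $a$.} Take (\ref{eq:holder}) with $\eps=1$ and put $h=e^{-n}(2C\br{x_n})^{-1/\theta}$. Then $|z_n-x_n|\le\frac12$ whenever $|z-x|\le h$. For unit vectors $v,w$, the polynomial $P(t)=w\cdot(\varphi_n(x+tv)-x_n)$ has degree at most $(\deg\varphi)^n$ and is bounded by $1$ on $[-h,h]$. Bernstein's inequality gives $|P'(0)|\le(\deg\varphi)^n/h$. So $(D_a)$ holds with $a=1+\log\deg\varphi$.
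\par\medskip
(b) Let $a_0$ be the infimum of the $a>0$ for which $(D_a)$ holds, and suppose that $a_0>0$. Take now (\ref{eq:holder}) with $\eps=a_0/2$, and put
$$
\beta=\theta a_0/8,\qquad h=e^{-(a_0+2\beta)n}(2C\br{x_n})^{-1/\theta}.
$$
For $|z-x|\le h$ we have $|z_n-x_n|\le e^{-4\beta n}$, and in particular $\br{z_n}\le2\br{x_n}$. Lemma \ref{lem:higher}, with $a$ slightly larger than $a_0$, gives $\|D^2\varphi_n(z)\|\le e^{(2a_0+\beta)n}\br{x_n}^q$ for these $z$. By Taylor's formula,
$$
\|D\varphi_n(x)\|\le h^{-1}e^{-4\beta n}+he^{(2a_0+\beta)n}\br{x_n}^q\le e^{(a_0-\beta)n}\br{x_n}^{q'},
$$
with $q'$ independent of $x$ and $n$. Since $0<a_0-\beta<a_0$, this contradicts the definition of $a_0$.
\end{proof}

\begin{theorem}\label{th:radius}
Let $\varphi$ be a polynomial symbol.
\begin{itemize}
\item[(a)] If $\varphi$ is subexponential and $(E)$ holds, then $\sigma(C_\varphi)=\{0\}$.
\item[(b)] If $\varphi$ is subexponential and $(E)$ fails, the spectral radius is $1$. The spectrum contains $1$ if $\Lambda\ne\emptyset$, and it contains $\D$ if $\Lambda=\emptyset$.
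\item[(c)] If $\varphi$ is not subexponential, then $\C\setminus\overline\D\subset\sigma(C_\varphi)$.
\end{itemize}
\end{theorem}
\begin{proof}
Only the second sentence of (b) is still to be proved. Let $y\in\Lambda$, choose a backward orbit, and suppose that $f\in\Sd$ solves $f\circ\varphi-f=e^{-|x|^2}$. Then
$$
\sum_{j=-n}^{n-1}e^{-|y_j|^2}=f(y_n)-f(y_{-n}).
$$
The right side is bounded, so $|y_j|\to\infty$ as $j\to\pm\infty$. But then the right side tends to $0$, which is absurd. Hence $1\in\sigma(C_\varphi)$.
\par\medskip
Now let $\Lambda=\emptyset$, so that $0\in\sigma(C_\varphi)$. We assume that $0<|\lambda|<1$ and $\lambda\notin\sigma(C_\varphi)$, and we deduce $(E)$. If $g$ has compact support, then $g\circ\varphi_j=0$ for large $j$, and $(I-\lambda^{-1}C_\varphi)^{-1}g=\sum_j\lambda^{-j}g\circ\varphi_j$. So there is $N$ such that, for all $x,y$ and $0<\delta\le1$,
\begin{equation}\label{eq:finite}
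\Big|\sum_{j\ge0}\lambda^{-j}b_{y,\delta}(x_j)\Big|\le(\br y/\delta)^N.
\end{equation}
Fix $L$ with $\sum_{p>L}|\lambda|^p\le\frac12$. Choose $q$ so that $\varphi_1,\dots,\varphi_L$ have Lipschitz constant at most $\br y^q$ on each ball $B(y,1)$.

Given $x$ and $n$, let $m$ minimize $|x_j|+1/(j+1)$ over $j\ge n$; it exists because $|x_j|\to\infty$. Then $\br{x_m}\le2\br{x_n}$, and $|x_j-x_m|\ge(m+2)^{-2}$ for $j>m$. Put $\delta=(m+2)^{-2}\br{x_m}^{-q}$. The ball $B(x_m,\delta)$ contains no $x_j$ with $j>m$. Nor does it contain $x_{m-p}$ with $1\le p\le L$, for applying $\varphi_p$ would give $|x_m-x_{m+p}|<(m+2)^{-2}$. Thus (\ref{eq:finite}), with $y=x_m$, yields
$$
\tfrac12|\lambda|^{-m}\le(m+2)^{2N}\br{x_m}^{(q+1)N}.
$$
Therefore $|\lambda|^{-n/2}\le|\lambda|^{-m/2}\le C\br{x_n}^{(q+1)N}$, which implies $(E)$.
\end{proof}

We turn to the closed unit disc when $\Lambda\ne\emptyset$. As in \cite[Theorem 2.8]{FGJ2}, we solve the equation for a right side with small support. Here the support only has to stay away from itself for a finite time.

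\begin{lemma}\label{lem:trap}
Let $0<|\lambda|\le1$ and $\lambda\notin\sigma(C_\varphi)$. For every $k$ there is $N$ with the following property. If $y\in\Lambda$, $0<\delta\le1$, $n\ge1$, and $U=B(y,\delta)$ is disjoint from $\varphi_j(U)$ for $1\le j<n$, then
$$
|\lambda|^n\inf_{z\in U}\br{z_n}^k\le2(\br y/\delta)^N.
$$
\end{lemma}
\begin{proof}
Let $f=(C_\varphi-\lambda I)^{-1}b_{y,\delta}$. By (\ref{eq:bump}), $\|f\|_k\le(\br y/\delta)^N$ with $N$ independent of $y$ and $\delta$. Put $\eta=|\lambda|^{-n}\|f\|_k/\inf_{z\in U}\br{z_n}^k$. It suffices to show that $2\eta\ge1$.

Outside $U$ we have $f\circ\varphi=\lambda f$. So $f(z_n)=\lambda^{n-1}f(z_1)$ for $z\in U$, and therefore $|f|\le\eta$ on $\varphi(U)$. Take a backward orbit of $y$. If there is a least $j\ge1$ with $y_{-j}\in U$, then $f(y)=\lambda^{j-1}f(\varphi(y_{-j}))$, and $|f(y)|\le\eta$. Otherwise $f(y)=\lambda^if(y_{-i})$ for all $i$, and $F=(C_\varphi-\lambda I)^{-1}f$ satisfies
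$$
F(y)-\lambda^jF(y_{-j})=\sum_{i=1}^j\lambda^{i-1}f(y_{-i})=j\lambda^{-1}f(y).
$$
The left side is bounded in $j$, so $f(y)=0$. In both cases
$$
1=b_{y,\delta}(y)=|f(\varphi(y))-\lambda f(y)|\le2\eta.
$$
\end{proof}

\begin{proposition}\label{prop:escape}
Let $\Omega$ be a neighbourhood of a point $y\in\Lambda$, and let $M_n=\inf_\Omega|\varphi_n|$.
\begin{itemize}
\item[(a)] If $M_n\to\infty$, then $\T\subset\sigma(C_\varphi)$.
\item[(b)] If $\liminf M_n^{1/n}>1$, then $\overline\D\setminus\{0\}\subset\sigma(C_\varphi)$.
\end{itemize}
\end{proposition}
\begin{proof}
The point $y$ is not periodic, and only finitely many of the sets $\varphi_j(\Omega)$ meet $B(y,1)$. So a small ball $U\subset\Omega$ centred at $y$ is disjoint from $\varphi_j(U)$ for every $j\ge1$. If $0<|\lambda|\le1$ and $\lambda\notin\sigma(C_\varphi)$, Lemma \ref{lem:trap} shows that $(|\lambda|^nM_n^k)_n$ is bounded for each $k$. Both statements follow.
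\end{proof}

\section{Surjective symbols}

In this section $\varphi$ is surjective, so $\Lambda=\R^d$. The exponent $N$ of Lemma \ref{lem:trap} does not depend on $n$, and this turns the existence of a resolvent into a bound on degrees.

\begin{theorem}\label{th:rigidity}
Let $\varphi$ be a surjective polynomial symbol. If some $\lambda$ with $0<|\lambda|\le1$ is not in $\sigma(C_\varphi)$, then $\sup_n\deg\varphi_n<\infty$.
\end{theorem}
\begin{proof}
Suppose that $d_n=\deg\varphi_n$ is unbounded. Then $d_j\ge2$ for all $j\ge1$, because $d_j=1$ would give $d_n\le\max_{i<j}d_i$ for all $n$. Take $N$ from Lemma \ref{lem:trap} with $k=1$, and fix $n\ge1$ with $d_n>N$. Choose a unit vector $v$ at which the homogeneous parts of top degree of $\varphi_1,\dots,\varphi_n$ are all nonzero. There is $c>0$ such that, for large $t$,
$$
|\varphi_j|\ge ct^{d_j}\quad\mbox{on }U=B(tv,1),\qquad1\le j\le n.
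$$
In particular these $\varphi_j(U)$ miss $U$ when $t$ is large. Lemma \ref{lem:trap} gives $c|\lambda|^nt^{d_n}\le2(2+t)^N$, which fails as $t\to\infty$.
\end{proof}

Polynomial maps whose iterates have bounded degree are called {\it locally finite}. They were studied by Furter and Maubach \cite{FM}, and we recall the standard linear algebra attached to them. Let $\varphi$ be surjective and locally finite. The coordinate functions of the maps $\varphi_n$, $n\ge0$, span a complex space $V$ of finite dimension $m$. The linear map
$$
A:V\to V,\qquad AP=P\circ\varphi,
$$
is injective, hence bijective. Applying $A^{-1}$ to the coordinates of the identity we get a polynomial left inverse of $\varphi$. So $\varphi$ is a polynomial automorphism, and $A^nP=P\circ\varphi_n$ for all $n\in\Z$. Its inverse is locally finite, with the same space $V$ and the linear map $A^{-1}$.

Let $\omega=(\omega_1,\dots,\omega_m)$ list the eigenvalues of $A$. For a linear symbol these are its usual eigenvalues. We say that $\varphi$ is an {\it elliptic automorphism} if $A$ is diagonalizable and $\omega\in\T^m$.

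\begin{proposition}\label{prop:finite}
Let $\varphi$ be a locally finite polynomial automorphism.
\begin{itemize}
\item[(a)] If $\omega\notin\T^m$, then $\sigma(C_\varphi)=\C\setminus\{0\}$.
\item[(b)] If $\omega\in\T^m$, then $\sigma(C_\varphi)\subset\T$, with equality if $A$ is not diagonalizable.
\end{itemize}
\end{proposition}
\begin{proof}
The spectra of $C_\varphi$ and $C_{\varphi^{-1}}$ omit $0$ and correspond under $\lambda\mapsto1/\lambda$.

(a) Passing to the inverse if necessary, we have $P\circ\varphi=\gamma P$ with $|\gamma|>1$ and $P$ of degree $r\ge1$. On a ball where $|P|\ge c>0$ we get $\br{\varphi_n}\ge c'|\gamma|^{n/r}$, so $\overline\D\setminus\{0\}\subset\sigma(C_\varphi)$ by Proposition \ref{prop:escape}. Next, $D^r(P\circ\varphi_n)=\gamma^nD^rP$, and $D^rP$ is a nonzero constant. If $\varphi$ were subexponential, Lemma \ref{lem:higher} and the chain rule would show that $D^r(P\circ\varphi_n)$ is $O(e^{\eps n})$ at the point $\varphi_{-n}(0)$, for every $\eps>0$. So it is not, and Theorem \ref{th:exterior} applies.

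(b) Now $\|A^n\|=O(|n|^m)$ as $n\to\pm\infty$. The maps $\varphi_n$ thus have bounded degree and coefficients of size $O(|n|^m)$. Writing $x=\varphi_{-n}(x_n)$, we see that $\varphi$ is subexponential. So is $\varphi^{-1}$, and hence $\sigma(C_\varphi)\subset\T$. If $A$ is not diagonalizable, there are $P\ne0$ and $Q$ in $V$, and $\gamma\in\T$, with
$$
Q\circ\varphi_n=\gamma^nQ+n\gamma^{n-1}P.
$$
Then $|\varphi_n|\to\infty$ uniformly on a ball where $|P|\ge c>0$, and Proposition \ref{prop:escape}(a) applies.
\end{proof}

For $\omega\in\T^m$ and $\nu\in\Z^m$ we write $\omega^\nu=\prod_j\omega_j^{\nu_j}$ and $|\nu|=\sum_j|\nu_j|$. We define
$$
{\mathcal L}(\omega)=\Big\{\lambda\in\T:\ \inf_{\nu\in\Z^m}(1+|\nu|)^N|\lambda-\omega^\nu|=0\ \mbox{ for every }N\Big\}.
$$
This set contains the group $\Gamma=\{\omega^\nu:\nu\in\Z^m\}$, and equals it when $\Gamma$ is finite. In general it is the intersection, over $N,j\ge1$, of the open sets
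$$
\bigcup_\nu\left\{\lambda\in\T:\ |\lambda-\omega^\nu|<j^{-1}(1+|\nu|)^{-N}\right\}.
$$
So when $\Gamma$ is infinite it is a dense $G_\delta$ subset of $\T$ of Hausdorff dimension zero.

\begin{proposition}\label{prop:elliptic}
If $\varphi$ is an elliptic automorphism, then $C_\varphi$ is power bounded and $\sigma(C_\varphi)={\mathcal L}(\omega)$.
\end{proposition}
\begin{proof}
Take a basis $P_1,\dots,P_m$ of $V$ with $AP_j=\omega_jP_j$, and write $x=\sum_jP_j(x)v_j$ with $v_j\in\C^d$. Let $G$ be the closed subgroup of $\T^m$ generated by $\omega$. For $t\in G$ put $\Phi_t(x)=\sum_jt_jP_j(x)v_j$. At the $n$-th power of $\omega$ this is $\varphi_n$. By continuity, every $\Phi_t$ is real and $\Phi_s\circ\Phi_t=\Phi_{st}$. The maps $\Phi_t$ and their inverses have bounded degree, and their coefficients are smooth functions on the compact Lie group $G$. Hence, for $f\in\Sd$, the map $t\mapsto f\circ\Phi_t$ is smooth from $G$ to $\Sd$. In particular $C_\varphi$ is power bounded.

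The characters of $G$ are the maps $t\mapsto t^\nu$, and each is determined by its value $\gamma=\omega^\nu\in\Gamma$. Let $\ell(\gamma)$ be the least value of $1+|\nu|$ with $\omega^\nu=\gamma$, and put
$$
f_\gamma=\int_Gt^{-\nu}\,f\circ\Phi_t\,dt,
$$
where $dt$ is the normalized Haar measure. Then $C_\varphi f_\gamma=(C_\varphi f)_\gamma=\gamma f_\gamma$. The group $G$ is the product of a torus and a finite group, and any two word lengths on its dual are comparable. So smoothness gives $\|f_\gamma\|_k=O(\ell(\gamma)^{-N})$ for all $k$ and $N$, and $f=\sum_\gamma f_\gamma$.

If $\lambda\in\T\setminus{\mathcal L}(\omega)$, then $|\gamma-\lambda|\ge c\,\ell(\gamma)^{-N}$ for some $c>0$ and $N$. The series $\sum_\gamma(\gamma-\lambda)^{-1}f_\gamma$ converges in $\Sd$ to a preimage of $f$ under $C_\varphi-\lambda I$. If $C_\varphi f=\lambda f$, then all the $f_\gamma$ vanish. Thus $\lambda\notin\sigma(C_\varphi)$, and with Proposition \ref{prop:finite}(b) we get $\sigma(C_\varphi)\subset{\mathcal L}(\omega)$.

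Conversely, pick a point $\xi$ where no $P_j$ vanishes. Take a smooth function $\rho$ with compact support in $(0,\infty)^m$ and equal to $1$ at $(|P_j(\xi)|^2)_j$. The functions
$$
e_\nu=\rho\left(|P_1|^2,\dots,|P_m|^2\right)\prod_{j=1}^m\left(P_j/|P_j|\right)^{\nu_j}
$$
are smooth and have a common compact support. They satisfy $C_\varphi e_\nu=\omega^\nu e_\nu$, $\|e_\nu\|_0\ge1$ and $\|e_\nu\|_N\le C_N(1+|\nu|)^N$. If $\lambda\notin\sigma(C_\varphi)$, the continuity of the resolvent gives $C$ and $N$ with
$$
1\le C\|(C_\varphi-\lambda I)e_\nu\|_N\le CC_N|\omega^\nu-\lambda|(1+|\nu|)^N
$$
for all $\nu$. So $\lambda\notin{\mathcal L}(\omega)$.
\end{proof}

Together with Proposition \ref{prop:elementary} and Theorem \ref{th:exterior}, these results describe the spectrum of every injective composition operator with polynomial symbol.

\begin{theorem}\label{th:surjective}
Let $\varphi:\R^d\to\R^d$ be a surjective proper polynomial map.
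\begin{itemize}
\item[(a)] If $(\deg\varphi_n)_n$ is unbounded, then
$$
\sigma(C_\varphi)\setminus\{0\}=\begin{cases}\overline\D\setminus\{0\}&\mbox{if $\varphi$ is subexponential,}\\ \C\setminus\{0\}&\mbox{otherwise,}\end{cases}
$$
and $0\in\sigma(C_\varphi)$ if and only if $\det D\varphi$ has a zero.
\item[(b)] If $(\deg\varphi_n)_n$ is bounded, then $\varphi$ is a polynomial automorphism and
$$
\sigma(C_\varphi)=\begin{cases}\C\setminus\{0\}&\mbox{if $\omega\notin\T^m$,}\\ \T&\mbox{if $\omega\in\T^m$ and $A$ is not diagonalizable,}\\ {\mathcal L}(\omega)&\mbox{if $\omega\in\T^m$ and $A$ is diagonalizable.}\end{cases}
$$
\end{itemize}
\end{theorem}

In two important cases there is no growth condition to check.

\begin{corollary}\label{cor:degree}
\begin{itemize}
\item[(a)] If $\varphi$ is a polynomial automorphism and $(\deg\varphi_n)_n$ is unbounded, then $\sigma(C_\varphi)=\C\setminus\{0\}$.
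\item[(b)] If a polynomial symbol has Brouwer degree $\kappa$ with $|\kappa|\ge2$, then $\sigma(C_\varphi)=\C$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Neither $\varphi$ nor $\varphi^{-1}$ is locally finite. Apply Theorem \ref{th:rigidity} to both.

(b) The symbol is surjective and is not a diffeomorphism, so it is not locally finite and $\overline\D\subset\sigma(C_\varphi)$. The degree formula reads
$$
\int b(\varphi_n(x))\det D\varphi_n(x)\,dx=\kappa^n\int b(x)\,dx.
$$
Under (\ref{eq:sub}) the integrand on the left would be $O(e^{d\eps n})$ and supported in a ball of radius $O(e^{\eps n})$. This is impossible for small $\eps$, so $\varphi$ is not subexponential.
\end{proof}

\begin{example}
Let $d=2$.
\begin{itemize}
\item[(a)] For a H\'enon map $\varphi(s,t)=(t,p(t)-as)$, with $a\ne0$ and $\deg p\ge2$, we have $\deg\varphi_n=(\deg p)^n$. So $\sigma(C_\varphi)=\C\setminus\{0\}$, even if there are no bounded orbits.
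\item[(b)] The shear $\varphi(s,t)=(s+t^2,t)$ has spectrum $\T$.
\item[(c)] The rotation of angle $2\pi\tau$, with $\tau$ irrational, has an uncountable spectrum which is dense in $\T$ and has Hausdorff dimension zero. If $\tau$ is not a Liouville number, the spectrum omits $-1$.
\end{itemize}
\end{example}

\section{Superlinear symbols}

We call a polynomial map {\it superlinear} if $|\varphi(x)|/|x|\to\infty$ as $|x|\to\infty$. This holds whenever $\deg\varphi\ge2$ and the homogeneous part of top degree vanishes only at the origin. Surjectivity is no longer assumed. By Lemma \ref{lem:TS} there are $p>1$ and $R>0$ such that
\begin{equation}\label{eq:super}
\br{\varphi(x)}\ge\br x^p\qquad(|x|\ge R).
\end{equation}
The set $K$ of points with bounded forward orbit is therefore the intersection of the decreasing compact sets $K_l=\{x:|x_j|\le R\mbox{ for }0\le j\le l\}$. If $K\ne\emptyset$, the limit
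$$
\chi(\varphi)=\lim_{n\to\infty}\frac1n\log\max_{x\in K}\|D\varphi_n(x)\|\in[-\infty,\infty)
$$
exists by subadditivity. It is the largest Lyapunov exponent of $\varphi$ on $K$.

\begin{lemma}\label{lem:lyapunov}
A superlinear symbol is subexponential if and only if $K=\emptyset$ or $\chi(\varphi)\le0$.
\end{lemma}
\begin{proof}
Necessity follows by restricting (\ref{eq:sub}) to $K$. For the converse, (\ref{eq:super}) gives $|x|\le\max\{R,|x_n|\}$, so $(W)$ holds. Given $x$ and $n$, let $m\le n$ be the largest integer such that $|x_j|\le R$ for all $j<m$. For $m\le j<n$ we have $\br{x_j}\le\br{x_n}^{p^{j-n}}$. Choosing $q$ with $\|D\varphi(y)\|\le\br y^q$ for all $y$, we get
$$
\|D\varphi_{n-m}(x_m)\|\le\br{x_n}^{q/(p-1)}.
$$
It remains to show that $\|D\varphi_m(x)\|\le C_\eps e^{\eps m}$ for each $\eps>0$. If $K=\emptyset$, some $K_l$ is empty, so $m\le l$ and this is clear. Otherwise choose $s$ with $\|D\varphi_s\|<e^{\eps s}$ on $K$. By compactness the same bound holds on some $K_l$, and $x_j\in K_l$ for $j<m-l$. Split the first $m$ steps into blocks of length $s$ starting in $K_l$, followed by at most $l+s$ single steps starting in $\{|y|\le R\}$. The chain rule gives the bound.
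\end{proof}

\begin{theorem}\label{th:superlinear}
Let $\varphi:\R^d\to\R^d$ be a superlinear polynomial map.
\begin{itemize}
\item[(a)] If $K=\emptyset$, then $\sigma(C_\varphi)=\{0\}$ and $C_\varphi$ is power bounded.
\item[(b)] If $K\ne\emptyset$ and $\chi(\varphi)\le0$, then $\sigma(C_\varphi)\setminus\{0\}=\overline\D\setminus\{0\}$.
\item[(c)] If $K\ne\emptyset$ and $\chi(\varphi)>0$, then $\sigma(C_\varphi)\setminus\{0\}=\C\setminus\{0\}$.
\end{itemize}
In each case $0\in\sigma(C_\varphi)$ if and only if $\det D\varphi$ has a zero.
\end{theorem}
\begin{proof}
If $K=\emptyset$, some $K_l$ is empty and $\br{x_n}\ge2^{p^{n-l}}$ for all $x$ and $n\ge l$. So $(E)$ holds, and (a) follows from Lemma \ref{lem:lyapunov} and Proposition \ref{prop:neumann}.

Let $K\ne\emptyset$. Each $\varphi_n(\R^d)$ is closed, connected and unbounded, and it meets $K$. Hence it meets the sphere of radius $R+1$. By compactness there is $y\in\Lambda$ with $|y|=R+1$. By (\ref{eq:super}), $\br{\varphi_n}\ge2^{p^n}$ on $B(y,1)$, and Proposition \ref{prop:escape} gives $\overline\D\setminus\{0\}\subset\sigma(C_\varphi)$. Theorem \ref{th:exterior}, Lemma \ref{lem:lyapunov} and Proposition \ref{prop:elementary} complete the proof.
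\end{proof}

\begin{example}
\begin{itemize}
\item[(a)] Multipliers of periodic points cannot replace $\chi(\varphi)$. On $\R^2=\C$ let $\varphi(z)=e^{2\pi i\tau}|z|^2z$, with $\tau$ irrational. The only periodic point is $0$, and $D\varphi(0)=0$. But $K=\overline\D$ and $\chi(\varphi)=\log3$, so $\sigma(C_\varphi)=\C$.
\item[(b)] An injective operator can have spectrum $\overline\D$. The polynomial $\varphi(x)=x+x(x^2-1)^3$ is increasing, $K=[-1,1]$, and its fixed points satisfy $\varphi'(0)=0$ and $\varphi'(\pm1)=1$. Orbits in $K$ spend a uniformly bounded time outside any given neighbourhood of the fixed points, so $\chi(\varphi)=0$.
\end{itemize}
\end{example}

\begin{remark}\label{rem:open}
A polynomial symbol that is neither surjective nor superlinear has Brouwer degree zero, and exists only for $d\ge2$. Theorem \ref{th:radius} still gives its spectral radius and its spectrum outside $\overline\D$, and decides whether the spectrum is $\{0\}$. The whole spectrum is also known when Proposition \ref{prop:escape}(b) applies, as it does for $(s,t)\mapsto(s,t^2+\frac14)$. For the other symbols of this kind we have not determined the part of the spectrum in $\overline\D$.
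\end{remark}

\section{Mean ergodic operators}

Mean ergodicity makes the points of $\Lambda$ return close to themselves quickly, and this gives another bound on degrees.

\begin{lemma}\label{lem:recurrence}
Let $\varphi$ be a polynomial symbol such that $C_\varphi$ is mean ergodic. There are $q$ and $C$ such that
\begin{itemize}
\item[(a)] $\br x+\|D\varphi_n(x)\|\le(n+1)^{1/(4d)}\br{x_n}^q$ for all $x\in\R^d$ and $n\ge0$,
\item[(b)] $\br{y_n}\le Cn^{1/2}\br y^{2q}$ for all $y\in\Lambda$ and $n\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $C_\varphi^nf/n\to0$ for every $f$. Put $k=4d$. By the Banach--Steinhaus theorem, $\|C_\varphi^nf\|_k\le C(n+1)\|f\|_N$ for some $C$ and $N$. Taking $f=b_{x_n,1}$ gives $\br x^k\le C'(n+1)\br{x_n}^N$. For unit vectors $v,w$, the function $f(\xi)=b_{x_n,1}(\xi)\,(w\cdot(\xi-x_n))^k$ satisfies
$$
\partial_v^k(f\circ\varphi_n)(x)=k!\,(w\cdot D\varphi_n(x)v)^k.
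$$
This gives a bound of the same form for $\|D\varphi_n(x)\|^k$.
\par\medskip
(b) Fix $y\in\Lambda$, a backward orbit of $y$, and $n\ge1$. Put $H=(3n)^{1/4}(2\br y)^q$, let $s$ be the least integer greater than $4d^2H^4$, and put $M=Hs^{1/4}$. By (a),
\begin{equation}\label{eq:M}
\br x+\|D\varphi_r(x)\|\le M\quad\mbox{if }0\le r\le2ns^d\mbox{ and }|\varphi_r(x)-y|\le1.
\end{equation}
In particular the points $y_{-nj}$, $1\le j\le s^d+1$, lie in $[-M,M]^d$. Dividing this cube into $s^d$ equal cubes, we find $i<j$ with $|y_{-ni}-y_{-nj}|\le2dM/s$.

Consider the image under $\varphi_{nj}$ of the segment from $y_{-nj}$ to $y_{-ni}$. It starts at $y$, and by (\ref{eq:M}) lengths are stretched by at most $M$ as long as it stays in $B(y,1)$. Since $2dM^2/s<1$, it never leaves that ball. So its endpoint $\varphi_{n(j-i)}(y)$ belongs to $B(y,1)$. Applying (\ref{eq:M}) with $x=y_n$ and $r=n(j-i-1)$, we get $\br{y_n}\le M\le(5d^2)^{1/4}H^2$, which is (b).
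\end{proof}

\begin{theorem}\label{th:ergodic}
Let $\varphi$ be a polynomial symbol which is surjective or superlinear. The following are equivalent:
\begin{itemize}
\item[(1)] $C_\varphi$ is power bounded.
\item[(2)] $C_\varphi$ is mean ergodic.
\item[(3)] $\sigma(C_\varphi)$ does not contain $\T$.
\item[(4)] $\varphi$ is an elliptic automorphism, or it is superlinear and has no bounded orbits.
\end{itemize}
\end{theorem}
\begin{proof}
The equivalence of (3) and (4) is contained in Theorems \ref{th:surjective} and \ref{th:superlinear}. By Proposition \ref{prop:elliptic} and Theorem \ref{th:superlinear}(a), (4) implies (1). Every power bounded operator on a reflexive Fr\'echet space is mean ergodic \cite{ABR}, so (1) implies (2).

Assume (2). If $\varphi$ is superlinear and $K\ne\emptyset$, the proof of Theorem \ref{th:superlinear} gives $y\in\Lambda$ with $\br{y_n}\ge2^{p^n}$, contrary to Lemma \ref{lem:recurrence}(b). If $\varphi$ is surjective, the same lemma gives $\deg\varphi_n\le2q$, so $\varphi$ is a locally finite automorphism. For each $y$ we have $|\varphi_n(y)|=O(|n|^{1/2})$, by (b) as $n\to+\infty$ and by (a) as $n\to-\infty$. Every $P\in V$ is a linear combination of coordinates of finitely many iterates, so $(A^nP)(y)=O(|n|^{1/2})$. As $V$ has finite dimension, $\|A^n\|=O(|n|^{1/2})$ in both directions. This excludes eigenvalues outside $\T$ and nontrivial Jordan blocks. Hence $\varphi$ is elliptic.
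\end{proof}

\end{document}
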